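\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\RR{\mathbb R}
\newcommand\bE{\mathbf E}
\newcommand\KL{\mathrm{KL}}
\newcommand\sG{\mathsf G}
\newcommand\sL{\mathsf L}
\newcommand\one{\mathbf 1}
\newcommand\dist{\operatorname{dist}}

\title{On sampling from a log-concave finite sum\\ using kinetic jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An average of $n$ smooth convex functions with condition number $\varkappa$ can be minimized with about $n+\sqrt{n\varkappa}$ evaluations of the summands. We ask whether the associated Gibbs distribution on $\RR^p$ can be sampled at the same cost. We introduce a kinetic jump process that consults one summand at a time, and prove that it reduces relative entropy at the ballistic rate from a cold start. The resulting sampler reaches Wasserstein error $\varepsilon\sqrt{p/m}$, where $m$ is the strong convexity constant, with $\widetilde O\big(n+\varepsilon^{-3}\sqrt{\varkappa(n+p)}\big)$ queries. For $p\le n$ and fixed $\varepsilon$, this is the optimization rate with no dimension factor. Earlier bounds were either at least linear in $\varkappa$ or at least of order $n\sqrt\varkappa$. We also show that, in a range of dimensions that includes values below $n$, order $\sqrt{n\varkappa}$ queries are necessary even when the minimizer is known.
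\end{abstract}

\section{Introduction}

Many distributions met in statistics have a density $\pi\propto e^{-f}$ on $\RR^p$ whose potential is an average,
\[
f=\frac1n\sum_{i=1}^n f_i .
\]
The cost of a sampler is then measured by the number of \emph{queries} it makes, a query being the evaluation of $f_i(x)$ and $\nabla f_i(x)$ for one index $i$ and one point $x$. Throughout the paper, each $f_i$ is convex with an $M_i$-Lipschitz gradient, $M_i>0$, and $f$ is $m$-strongly convex. We set $M=\frac1n\sum_iM_i$ and $\varkappa=M/m$. Errors are measured by the relative entropy $\KL$ and by the Wasserstein distance $W_2$. Since the root mean square distance from a draw of $\pi$ to the minimizer of $f$ is at most $\sqrt{p/m}$, the usual scale-free goal is $W_2\le\varepsilon\sqrt{p/m}$.

For the minimization of $f$, two devices improve on the $n\varkappa$ queries of gradient descent. Variance reduction lowers the cost to $n+\varkappa$, and momentum lowers it to $n\sqrt\varkappa$, up to logarithms. The two can be combined, and the outcome, $n+\sqrt{n\varkappa}$, is optimal \cite{AZ,LLZ,WS}.

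Each device has been carried over to sampling. Variance-reduced samplers avoid the factor $n$, but their known guarantees are at least linear in $\varkappa$ \cite{Chat,DMM,HHH,LST,CCDR}. Samplers with momentum now achieve a sublinear dependence on $\varkappa$ \cite{ACZ,CCRZ,CCLZ,YGC}, but they use the full gradient at every step. To our knowledge, no sampler was known to combine the two gains, even at a fixed accuracy.

There is a reason for this gap. In optimization, the noise of a variance-reduced gradient vanishes as the iterates converge. A sampler keeps moving, so its noise persists and heats the velocity. Acceleration requires weak friction, which cannot remove this heat. We are thus led to the following questions.
\begin{itemize}\itemsep=1pt
\item[\bf Q1.] Can a kinetic process that sees one summand at a time forget a cold start at the ballistic rate $\sqrt m$?
\item[\bf Q2.] Can one sample from $\pi$ with about $n+\sqrt{n\varkappa}$ queries?
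\item[\bf Q3.] Is the cost $\sqrt{n\varkappa}$ inherent to sampling, or is it only the cost of locating the mode?
\end{itemize}
Section~\ref{sec:process} defines the process and shows that one run, of mean duration $\sqrt{2/m}$, contracts the relative entropy by a constant factor up to a small additive term. Section~\ref{sec:cost} deduces the query bound, which answers Q2 positively at fixed accuracy whenever $p\le n$. Section~\ref{sec:lower} gives the lower bound. Prior work is discussed in Section~\ref{sec:related}, and the proofs occupy Sections~\ref{sec:proof1}--\ref{sec:proof3}. We write $\sG$ for the standard Gaussian law in any dimension, $\sL$ for the law with density $\frac12e^{-|\sigma|}$ on $\RR$, and $\mu(h)$ for $\int h\,d\mu$.

\section{Contraction of the kinetic jump process}\label{sec:process}

Fix a point $x_0$, which will later be an approximate minimizer of $f$, and set
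\[
g_i(x)=\frac1n\big\{f_i(x)-f_i(x_0)-\nabla f_i(x_0)^\top(x-x_0)\big\},\qquad
g=\sum_{i=1}^ng_i,\qquad \hat\pi\propto e^{-g}.
\]
Each $g_i$ is convex and nonnegative, and its gradient is Lipschitz with constant $\ell_i=M_i/n$. Hence
\begin{equation}\label{eq:self}
\|\nabla g_i\|^2\le2\ell_i\,g_i .
\end{equation}
The function $g$ is $m$-strongly convex. The process depends on one parameter $\eta\in(0,1/60]$, through
\[
K^2=20\log\frac{n\varkappa}{\eta},\qquad
\beta_*=\frac{\eta}{10K^3},\qquad
R_i=\frac{4}{\beta_*}\sqrt{\frac{\ell_i}{\eta}},\qquad
\gamma=\sqrt{m/2}.
\]

The state is $(x,v,b)\in\RR^p\times\RR^p\times\RR^n$. Here $x$ is the position, $v$ is the velocity, and $b_i$ is a noisy record of $\eta g_i(x)$ that decides how often the $i$th summand is consulted. The reference law on the state space is
\[
\Pi(dx,dv,db)=\hat\pi(dx)\,\sG(dv)\prod_{i=1}^n\tfrac12e^{-|\sigma_i|}\,db_i,
\qquad \sigma_i=b_i-\eta g_i(x).
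\]
The gradient of $-\log\Pi$ in $x$ is $\sum_iF_i$. With each force $F_i$ we associate a rate $r_i$ and a step $\beta_i$:
\[
F_i=\big(1-\eta\operatorname{sign}\sigma_i\big)\nabla g_i(x),\qquad
r_i=R_i\sqrt{K^2+|b_i|},\qquad
\beta_i=\|F_i\|/r_i .
\]
For $0<\beta\le\beta_*$, put $\rho_\beta=5\beta^2K^2$ and $I=[-K,K]$, and define, for $u\in\RR$,
\[
E_\beta(u)=e^{-\beta u-\beta^2/2}-1+\beta u,\qquad
\chi_\beta(u)=\frac{\one_I(u)}{Z_\beta}\Big(1-\frac{E_\beta(u)}{\rho_\beta}\Big),\qquad
s(u)=1\wedge\frac K{|u|}.
\]
The constant $Z_\beta$ makes $\chi_\beta\sG$ a probability measure. We check in Lemma~\ref{lem:1d} that $\chi_\beta\ge0$.

Between jumps, $\dot x=v$ while $v$ and $b$ stay constant. Each index $i$ has three exponential clocks.
\begin{itemize}\itemsep=1pt
\item \emph{Kick}, at rate $r_i$. Replace $v$ by $v-F_i/r_i$.
\item \emph{Thermostat}, at rate $r_i$. If $0<\beta_i\le\beta_*$, let $u=v^\top F_i/\|F_i\|$. With probability $\rho_{\beta_i}s(u)$, replace this component of $v$ by a draw from $\chi_{\beta_i}\sG$. In all other cases, do nothing.
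\item \emph{Record}, at rate $R_i$. Replace $b_i$ by $\eta g_i(x)+\sigma$, with $\sigma\sim\sL$.
\end{itemize}
The total rate $\lambda(b)=\sum_i(2r_i+R_i)$ does not depend on $(x,v)$, and it changes only when a record clock rings. The process is therefore non-explosive and can be simulated exactly. Once the $n$ summands have been evaluated at $x_0$, each ring costs one query.

A \emph{run} from a position $x$ draws $(v,b)$ from their conditional law under $\Pi$, which costs $n$ queries. It then follows the process for an independent exponential time $\tau$ of rate $\gamma$, and returns the final position.

\begin{theorem}\label{th:1}
Let $x_0\in\RR^p$ and $\eta\in(0,1/60]$. If a run starts from a law $q$ with $\KL(q\|\hat\pi)<\infty$, then the law $q^+$ of its output satisfies
\[
\KL(q^+\|\hat\pi)\le\frac45\,\KL(q\|\hat\pi)+4\eta p .
\]
\end{theorem}

The proof is given in Section~\ref{sec:proof1}. We outline here its two steps, which also explain the design of the process.

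The first step shows that the relative entropy of the whole state hardly increases. The kicks of index $i$ alone may produce entropy at rate $\|F_i\|^2/(2r_i)$. The thermostat cancels this production up to an exponentially small remainder, whatever the current law of $v$. It is switched off when $\beta_i>\beta_*$. But this happens only if $b_i$ grossly underestimates $\eta g_i(x)$, and then the record clock dissipates more entropy than the kicks produce.

The second step shows that a fixed fraction of the entropy leaves the position and passes to $(v,b)$, which are redrawn at the next run. We follow the cross term $v^\top(x-T(x))$, where $T$ is the optimal transport map from $q^+$ to $\hat\pi$. The process is built so that, in \emph{every} state, summand $i$ pushes the velocity on average by $-a_i\nabla g_i(x)$ with $|a_i-1|\le3\eta$. Convexity can then be applied to each summand separately. The error is $3\eta$ times a sum of values of $g$, which is of order $\eta p$ and does not involve $\varkappa$.

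\section{Error bound and query complexity of the sampler}\label{sec:cost}

Suppose that we are given a point $x_{\rm in}$ and a number $\Delta\ge f(x_{\rm in})-\min f$. For $\delta\in(0,1]$, let $\eta=\delta/60$ and proceed as follows.
\begin{enumerate}\itemsep=0pt
\item Use the method of \cite{LLZ} to compute a random point $x_0$ with $\bE f(x_0)-\min f\le\eta p/(2\varkappa)$.
\item Draw a position from $\mathcal N(x_0,M^{-1}\mathbf I_p)$.
\item Perform $J=\lceil5\log(\varkappa/\eta)\rceil$ successive runs and return the last position.
\end{enumerate}

\begin{theorem}\label{th:2}
The law $\nu$ of the output satisfies $\KL(\nu\|\pi)\le\delta p$. For a universal constant $C$, the expected number of queries is at most
\[
C\Big(n\Lambda+\delta^{-3/2}\sqrt{\varkappa(n+p)}\;\Lambda^3\Big),
\qquad \Lambda=\log\frac{e\,n\varkappa(1+\Delta)}{\delta}.
\]
In particular, for $\varepsilon\in(0,1]$, the choice $\delta=\varepsilon^2/2$ gives $W_2(\nu,\pi)\le\varepsilon\sqrt{p/m}$ with
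$\widetilde O\big(n+\varepsilon^{-3}\sqrt{\varkappa(n+p)}\big)$ expected queries.
\end{theorem}

The proof is in Section~\ref{sec:proof2}. Three features of the result deserve mention.
\begin{itemize}\itemsep=1pt
\item No warm start and no second derivatives are needed. The condition number is built from the average of the $M_i$, not from their maximum.
\item The sampler is efficient beyond the query count. The law $\chi_\beta\sG$ is sampled by rejection from $\sG$ with acceptance probability at least $1/3$, and the rates can be kept in a binary tree. A ring thus costs $O(p+\log n)$ expected operations on real numbers.
\item The dimension is added to $n$ and does not multiply it. This is due to the records. A few summands may carry most of the value of $g$, and the process finds them and consults them more often.
\end{itemize}

To compare with earlier work, fix $\varepsilon$ and let $p\le n$. Stochastic gradient Langevin dynamics with a control variate needs $\widetilde O(n+\varkappa)$ queries, by the analysis of \cite{DMM}. A full-gradient sampler with the ideal iteration count $\sqrt\varkappa$ would need $n\sqrt\varkappa$. For $\varkappa\ge n$, Theorem~\ref{th:2} improves on the smaller of these by the factor $\sqrt{\varkappa/n}\wedge\sqrt n$, up to logarithms. For instance, if $p=n$ and $\varkappa=n^{3/2}$, the cost drops from $n^{3/2}$ to $n^{5/4}$.

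The dependence on $1/\varepsilon$ is polynomial. For very small errors, the high-accuracy samplers of \cite{LST,CCDR} remain preferable.

\section{A lower bound on the number of queries}\label{sec:lower}

The classical lower bound for optimization \cite{WS} does not show that Theorem~\ref{th:2} is sharp. It requires a dimension much larger than $n$, and it concerns the search for the minimizer. The next result has neither restriction.

\begin{theorem}\label{th:3}
There are universal constants $c,C>0$ with the following property. Let $n\ge2$, $\varkappa\ge Cn$ and $p\ge C(\varkappa/n)^{3/2}\log\varkappa$. Consider the finite sums with $m=1$ and $M_i=\varkappa$ in which every $f_i$ attains its minimum $0$ at the origin. If a randomized algorithm makes at most $c\sqrt{n\varkappa}$ expected queries on each of them, then on one of them its output law satisfies $W_2(\nu,\pi)\ge c\sqrt p$.
\end{theorem}

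By Talagrand's inequality, we then also have $\KL(\nu\|\pi)\ge c^2p/2$. Consequently, if
\begin{equation}\label{eq:range}
\varkappa\ge Cn\qquad\text{and}\qquad C(\varkappa/n)^{3/2}\log\varkappa\le p\le n,
\end{equation}
the query complexity at any sufficiently small fixed accuracy is $\sqrt{n\varkappa}$, up to logarithmic factors, in both $W_2$ and $\KL$. The example $p=n$, $\varkappa=n^{3/2}$ satisfies \eqref{eq:range} for large $n$.

In the proof, given in Section~\ref{sec:proof3}, a cone with apex at the origin pushes the mass of $\pi$ along its axis without moving the mode. A chain of about $\sqrt{\varkappa/n}$ springs transmits this push to hidden directions. Each spring sits in a random summand, so finding the next one takes order $n$ queries.

\section{Related work}\label{sec:related}

Langevin sampling with stochastic gradients was introduced in \cite{WT}. Control variates and other forms of variance reduction are analyzed in \cite{Baker,Chat,HHH,DK}, and the convex-analytic approach of \cite{DMM} gives the bound $\widetilde O(n+\varkappa/\varepsilon^2)$ quoted above. In total variation and at high accuracy, \cite{LST} obtained $\widetilde O(n+\varkappa\sqrt{np}+\varkappa p)$ queries, and \cite{CCDR} improved this to $\widetilde O(n+\varkappa\sqrt{np})$.

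With full gradients, the iteration counts $\varkappa^{5/6}p^{5/3}$ and $\varkappa^{2/3}p^{1/3}$ were obtained in \cite{ACZ} and \cite{CCRZ}. From a warm start, $\sqrt\varkappa\,p^{1/4}$ iterations suffice \cite{CCLZ,YGC}. For $\varkappa=2$, the dependence on $p$ can be made subpolynomial \cite{OAI}. Applied to a finite sum, all these methods pay $n$ queries per gradient.

The cross term built on the optimal transport map is due to Lu \cite{Lu}, who used it to prove ballistic entropy decay for the kinetic Langevin diffusion. It was applied to randomized Hamiltonian dynamics in \cite{MW,MSWW} and to a Metropolized scheme in \cite{BR}. Proposition~\ref{prop:2} is a version of this argument, and the way it combines a Gaussian entropy inequality with the Monge--Amp\`ere equation is also found in \cite{MSWW}. We use it at an exponential time, so that the transport map need not be differentiated in time, and for forces that are correct only up to a relative error.

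Compensating gradient noise by friction goes back to \cite{CFG}. Subsampling in piecewise deterministic samplers is studied in \cite{BFR}, and velocity jumps that approximate Hamiltonian dynamics while preserving the target are constructed in \cite{MRZ}. These exact processes have jump rates that grow with the velocity. Our thermostat gives up exact invariance in exchange for rates that are known in advance and a mean push that is uniformly accurate. The thermostat, the records and the entropy estimate of Proposition~\ref{prop:1} are the main new ingredients.

The lower bound hides directions behind flat zones, as in \cite{WS}, and spreads the links of a chain over the summands, as in \cite{HXZ}. Chains of hidden directions are used for parallel sampling in \cite{Dog}.

\section{Conclusion}

The answer to Q1 is positive, up to the additive term $4\eta p$ of Theorem~\ref{th:1}. The answer to Q2 is positive at every fixed accuracy when $p\le n$: variance reduction and acceleration can be combined in sampling, from a cold start. As for Q3, the cost $\sqrt{n\varkappa}$ persists when the mode is given. The table lists the numbers of queries at fixed accuracy, without logarithmic factors.
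\begin{center}
\begin{tabular}{l|l|l}
\toprule
Method & Error criterion & Queries\\
\midrule
Control variate Langevin \cite{DMM} & $W_2/\sqrt{p/m}$ & $n+\varkappa$\\
Variance-reduced proximal \cite{LST,CCDR} & total variation & $n+\varkappa\sqrt{np}$\\
Full gradient, warm start \cite{CCLZ,YGC} & total variation & $n\sqrt\varkappa\,p^{1/4}$\\
Theorem~\ref{th:2} & $W_2/\sqrt{p/m}$ and $\KL/p$ & $n+\sqrt{\varkappa(n+p)}$\\
Lower bound, Theorem~\ref{th:3} & $W_2/\sqrt{p/m}$ and $\KL/p$ & $\sqrt{n\varkappa}$\\
\bottomrule
\end{tabular}
\end{center}
We do not determine the best dependence on $\varepsilon$, nor whether the term $\sqrt{\varkappa p}$ is needed when $p$ is much larger than $n$.

\section{Proof of the contraction}\label{sec:proof1}

We repeatedly use the Gibbs inequality
\begin{equation}\label{eq:gibbs}
\mu(\psi)\le\KL(\mu\|\mu')+\log\mu'(e^\psi),
\end{equation}
together with the fact that $\KL(\mu\|\mu')$ is the supremum of $\mu(\psi)-\log\mu'(e^\psi)$ over bounded Borel $\psi$. Let $Z_t$ be the process during one run, $\mu_0$ the law of $Z_0$, and $\bar\mu$ the law of $Z_\tau$. Then $\KL(\mu_0\|\Pi)=\KL(q\|\hat\pi)$, and the position marginal of $\bar\mu$ is $q^+$. Since $\tau$ is exponential and independent of the process,
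\begin{equation}\label{eq:occ}
\bE\int_0^\tau h(Z_t)\,dt=\bar\mu(h)/\gamma\qquad\text{for every Borel }h\ge0 .
\end{equation}
We write $\zeta=e^{-K^2/2}$ and $R=(\sum_iR_i^2)^{1/2}=40K^3\eta^{-3/2}\sqrt M$. Note that $K\ge9$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:mom}
Every law $q'$ on $\RR^p$ satisfies $q'(g)\le2\KL(q'\|\hat\pi)+2p$. Every law $\mu$ on the state space satisfies, with $H=\KL(\mu\|\Pi)$,
\begin{equation}\label{eq:rate}
\mu(\lambda)\le3R\,\big\{nK^2+2(n+p)+2H\big\}^{1/2}
\qquad\text{and}\qquad
\frac\zeta\gamma\,\mu(\lambda)\le\eta\,(p+H).
\end{equation}
\end{lemma}

\begin{proof}
Convexity and $g(x_0)=0$ give $g(x_0+y/2)\le g(x_0+y)/2$. Hence $\int e^{-g/2}\le2^p\int e^{-g}$, that is, $\hat\pi(e^{g/2})\le2^p$. The first claim follows from \eqref{eq:gibbs}.

Under $\Pi$, the $\sigma_i$ are independent of $x$ and of each other, with law $\sL$, and $\sL(e^{|\sigma|/2})=2$. Thus \eqref{eq:gibbs} yields
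\[
\mu(\|b\|_1)\le\mu\Big(g+\sum_i|\sigma_i|\Big)\le2H+2(n+p).
\]
By Cauchy--Schwarz, $\lambda\le3\sum_ir_i\le3R(nK^2+\|b\|_1)^{1/2}$, and Jensen's inequality gives the first bound in \eqref{eq:rate}. The square root there is at most $3nK^2(p+H)$. Finally, using $K^5e^{-K^2/4}\le26$ and $e^{-K^2/4}=(\eta/(n\varkappa))^5$,
\[
\frac{9nK^2\zeta R}{\gamma}=360\sqrt2\;n\sqrt\varkappa\,\eta^{-3/2}K^5e^{-K^2/2}\le13300\,\eta^{7/2}\le\eta .\qedhere
\]
\end{proof}

The next lemma concerns the component of the velocity along $F_i$. For $0<\beta\le\beta_*$, define
\[
\mathcal T_\beta\phi(u)=\rho_\beta\,s(u)\int\{\phi(u')-\phi(u)\}\,\chi_\beta(u')\,\sG(du').
\]

\begin{lemma}\label{lem:1d}
Let $\phi:\RR\to\RR$ be bounded and Borel, let $h=e^\phi$, and set
\[
P_\beta=\int h(u)\{\beta u+\phi(u-\beta)-\phi(u)\}\,\sG(du).
\]
\begin{enumerate}\itemsep=0pt
\item[(a)] For every $\beta>0$, we have $P_\beta\le\frac12\beta^2\,\sG(h)$.
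\item[(b)] If $0<\beta\le\beta_*$, then $0\le1-E_\beta/\rho_\beta\le2$ on $I$, $Z_\beta\ge1-2\zeta$, and
$P_\beta+\sG(h\,\mathcal T_\beta\phi)\le\zeta\,\sG(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a function of at most linear growth. The inequality $\log y\le y-1$ gives
\[
h(u)\{\phi(u-\beta)-\phi(u)\}\le h(u)\{\theta(u)-1\}+e^{-\theta(u)}h(u-\beta).
\]
Integrating, and shifting the variable in the last term, we get $P_\beta\le\sG(hB_\theta)$, where
\[
B_\theta(u)=\beta u+\theta(u)-1+\exp\{-\theta(u+\beta)-\beta u-\beta^2/2\}.
\]
The choice $\theta(u)=-\beta u+\beta^2/2$ gives $B_\theta=\beta^2/2$, which proves (a).

For (b), we drop the index $\beta$ from $E,\rho,\chi,Z$ and $\mathcal T$. Let $[u]$ be the projection of $u$ on $[-K-1,K+1]$, and take $\theta(u)=-\beta(u-[u])$. Then
\[
B_\theta(u)=\beta[u]-1+e^{y},\qquad y=\beta^2/2-\beta[u+\beta].
\]
On $I$, this equals $E(u)$. For every $u$ we have $|y|\le2\beta K\le1$, so $e^y\le1+y+y^2$. As $[u]\le[u+\beta]$, it follows that $B_\theta\le\beta^2/2+4\beta^2K^2\le\rho$. Therefore $E\le\rho$ on $I$, and
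\begin{equation}\label{eq:kick}
P_\beta\le\int_IEh\,d\sG+\rho\int_{I^c}h\,d\sG .
\end{equation}
Moreover, $E\ge-\beta^2/2\ge-\rho$ everywhere, $\sG(E)=0$ and $\sG(I^c)\le\zeta$. Hence $0\le1-E/\rho\le2$ on $I$, and
\[
Z=\sG(I)+\rho^{-1}\int_{I^c}E\,d\sG\ge1-2\zeta .
\]
Consequently,
\begin{equation}\label{eq:chi}
\chi\le1-E/\rho+8\zeta\quad\text{on }I .
\end{equation}

Adding a constant to $\phi$ multiplies both sides of the remaining claim by the same factor. We may thus assume that $\sG(sh)=1$, which implies $\int_Ih\,d\sG\le1\le\sG(h)$. Then
\[
\rho^{-1}\sG(h\,\mathcal T\phi)=\sG(\chi\phi)-\sG(sh\phi).
\]
The first term is at most $\sG(\chi h)-1\le\int_I(\chi-1)h\,d\sG$. For the second one, let $W(u)=\one_{I^c}(u)|u|/K$, so that $sW=\one_{I^c}$. We have
\[
\int_{I^c}e^W d\sG=2e^{1/(2K^2)}\,\sG\big((K-1/K,\infty)\big)\le e^{1-K^2/2}\le3\zeta .
\]
Since $-h\phi\le e^W-h-hW$, we get $-\sG(sh\phi)\le3\zeta-\int_{I^c}h\,d\sG$. Together with \eqref{eq:chi}, this yields
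\[
\sG(h\,\mathcal T\phi)\le-\int_IEh\,d\sG-\rho\int_{I^c}h\,d\sG+11\rho\zeta\,\sG(h).
\]
It remains to add \eqref{eq:kick} and to note that $11\rho\le1$.
\end{proof}

\subsection{The entropy of the whole state}

\begin{proposition}\label{prop:1}
We have $(1-\eta)\,\KL(\bar\mu\|\Pi)\le\KL(q\|\hat\pi)+\eta p$.
\end{proposition}

\begin{proof}
We argue by duality, so that no regularity of $\bar\mu$ is needed.

\textbf{Step 1: the resolvent equation.} Let $\psi$ be bounded and Borel, and set $\phi(z)=\bE[\psi(Z_\tau)\mid Z_0=z]$ and $h=e^\phi$. Write the jump part of the generator as $\mathcal J=\lambda(Q-\mathrm{Id})$, with $Q$ a Markov kernel. Conditioning on the first ring or on $\tau$, whichever comes first, gives
\[
\phi(x,v,b)=\int_0^\infty e^{-(\gamma+\lambda(b))t}\,\{\gamma\psi+\lambda Q\phi\}(x+tv,v,b)\,dt .
\]
Hence $\phi$ is Lipschitz along every line $t\mapsto(x+tv,v,b)$, and its derivative along the line is almost everywhere equal to
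\[
\dot\phi=\gamma(\phi-\psi)-\mathcal J\phi .
\]
The function $h$ is bounded, $|\dot\phi|\le2\|\psi\|_\infty(\gamma+\lambda)$, and both $\lambda$ and $\|v\|\,\|F_i\|$ are $\Pi$-integrable. We can therefore integrate by parts along these lines, which gives $\Pi(h\dot\phi)=\sum_i\Pi(h\,v^\top F_i)$. Thus
\begin{equation}\label{eq:res}
\gamma\,\Pi\big(h(\phi-\psi)\big)=\sum_{i=1}^n\Big\{\Pi\big(h(v^\top F_i+\mathcal J_i^{\rm vel}\phi)\big)+\Pi\big(h\,\mathcal J_i^{\rm rec}\phi\big)\Big\}.
\end{equation}
Here $\mathcal J_i^{\rm vel}$ collects the kick and the thermostat of index $i$, and $\mathcal J_i^{\rm rec}$ corresponds to its record clock.

\textbf{Step 2: the velocity jumps.} Fix $(x,b)$ with $F_i\ne0$, and fix the part of $v$ orthogonal to $F_i$. Under $\Pi$, the remaining component $u$ is standard Gaussian, and $v^\top F_i=r_i\beta_iu$. Lemma~\ref{lem:1d} gives
\[
\Pi\big(h(v^\top F_i+\mathcal J_i^{\rm vel}\phi)\big)\le\Pi\Big(h\Big\{\zeta r_i+\frac{\|F_i\|^2}{2r_i}\one_{\beta_i>\beta_*}\Big\}\Big).
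\]
By \eqref{eq:self}, $\|F_i\|^2\le8\ell_ig_i=\frac12R_i^2\beta_*^2\,\eta g_i$. So $\beta_i>\beta_*$ implies $\eta g_i>2(K^2+|b_i|)$, and hence $|\sigma_i|\ge\eta g_i/2>K^2$. Since $r_i\ge R_i$ and $\beta_*\le1$, we obtain
\[
\frac{\|F_i\|^2}{2r_i}\one_{\beta_i>\beta_*}\le R_i\,V(\sigma_i),\qquad
V(\sigma)=\frac{|\sigma|}2\,\one_{|\sigma|>K^2}.
\]

\textbf{Step 3: the records.} Fix all the variables except $\sigma_i$, whose law under $\Pi$ is $\sL$. Jensen's inequality, followed by \eqref{eq:gibbs} for the law $h\sL/\sL(h)$, gives
\[
\sL\big(h\{\sL(\phi)-\phi\}\big)\le\sL(h)\log\sL(h)-\sL(h\log h)\le-\sL(hV)+\sL(h)\log\sL(e^V).
\]
As $\sL(e^V)\le1+2\zeta$, we get $\Pi(h\,\mathcal J_i^{\rm rec}\phi)\le R_i\,\Pi\big(h\{2\zeta-V(\sigma_i)\}\big)$. The terms in $V$ cancel with those of Step 2. Since $r_i+2R_i\le2r_i+R_i$, the right-hand side of \eqref{eq:res} is at most $\zeta\,\Pi(h\lambda)$.

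\textbf{Step 4: duality.} Let $\mu=h\Pi/\Pi(h)$ and $H=\KL(\mu\|\Pi)$. We have shown that $\mu(\phi-\psi)\le\zeta\mu(\lambda)/\gamma$, and this is at most $\eta(p+H)$ by \eqref{eq:rate}. Write $\psi=(1-\eta)\psi'$. Then
\[
\log\Pi(e^\phi)=\mu(\phi)-H\le(1-\eta)\{\mu(\psi')-H\}+\eta p\le(1-\eta)\log\Pi(e^{\psi'})+\eta p .
\]
On the other hand, $\bar\mu(\psi)=\mu_0(\phi)\le\KL(\mu_0\|\Pi)+\log\Pi(e^\phi)$. Therefore
\[
(1-\eta)\big\{\bar\mu(\psi')-\log\Pi(e^{\psi'})\big\}\le\KL(q\|\hat\pi)+\eta p ,
\]
and we take the supremum over bounded $\psi'$.
\end{proof}

\subsection{The entropy of the position}

By Proposition~\ref{prop:1}, $\KL(\bar\mu\|\Pi)$ is finite. In particular, $q^+$ has a density, and $\|x\|^2+\|v\|^2$ is $\bar\mu$-integrable by \eqref{eq:gibbs}. Set $H^+=\KL(q^+\|\hat\pi)$ and $D=\KL(\bar\mu\|\Pi)-H^+$.

\begin{proposition}\label{prop:2}
We have $H^+\le3D+3\eta\,\{q^+(g)+\hat\pi(g)\}$.
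\end{proposition}

\begin{proof}
\textbf{Step 1: the mean push.} The kicks of index $i$ change $v$ at the mean rate $-F_i$. The thermostat moves $v$ along $F_i$, and $s(u)|u'-u|\le2K$ for all $u\in\RR$ and $u'\in I$. Its rate times its mean absolute jump is thus at most
\[
2Kr_i\rho_{\beta_i}=10K^3\beta_i\|F_i\|\le\eta\|F_i\| .
\]
In total, index $i$ changes $v$ at the mean rate $-a_i\nabla g_i(x)$, where $a_i=a_i(x,v,b)$ lies in $[(1-\eta)^2,(1+\eta)^2]\subset[1-3\eta,1+3\eta]$.

\textbf{Step 2: an inequality for smooth maps.} Let $\Phi$ be a convex $C^2$ function with bounded gradient and Hessian. Put $T=\nabla\Phi$, $w(x)=x-T(x)$ and $\Psi=v^\top w(x)$. By Step 1, \eqref{eq:occ} and the bound $\|F_i\|\le2\ell_i\|x-x_0\|$, the total variation of $t\mapsto\Psi(Z_t)$ on $[0,\tau]$ has finite expectation. Also $\mu_0(\Psi)=0$, because the initial velocity is centered and independent of the position. Compensating the jumps and using \eqref{eq:occ}, we find
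\begin{equation}\label{eq:virial}
\bar\mu\Big(\sum_ia_i\nabla g_i^\top w\Big)=\bar\mu\big(v^\top(\mathbf I_p-\nabla^2\Phi)v\big)-\gamma\,\bar\mu(\Psi).
\end{equation}

For the left-hand side, write $\nabla g_i^\top w=g_i-g_i\circ T+S_i$. The remainders $S_i$ are nonnegative by convexity, and $\sum_iS_i\ge\frac m2\|w\|^2$ by the strong convexity of $g$. Since $g_i\ge0$ and $a_i\ge1/2$,
\begin{equation}\label{eq:push}
\sum_ia_i\nabla g_i^\top w\ge(1-3\eta)\,g-(1+3\eta)\,g\circ T+\frac m4\|w\|^2 .
\end{equation}

For the right-hand side, let $\mu_x$ be the conditional law of $v$ given $x$ under $\bar\mu$, and let $D(x)=\KL(\mu_x\|\sG)$. The chain rule gives $\int D(x)\,q^+(dx)\le D$. Applying \eqref{eq:gibbs} to linear and to quadratic functions, we get, for every positive definite matrix $\mathbf A$,
\[
\Big\|\int v\,d\mu_x\Big\|^2\le2D(x),\qquad
\int v^\top(\mathbf I_p-\mathbf A)v\,d\mu_x\le2D(x)-\log\det\mathbf A .
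\]
As $2\gamma^2=m$, the first inequality gives $-\gamma\bar\mu(\Psi)\le\frac m4q^+(\|w\|^2)+D$. We use the second one with $\mathbf A=\nabla^2\Phi(x)+\alpha\mathbf I_p$, where $\alpha>0$. Inserting these bounds and \eqref{eq:push} in \eqref{eq:virial} leads to
\begin{equation}\label{eq:smooth}
q^+\Big((1-3\eta)g-(1+3\eta)\,g\circ\nabla\Phi+\log\det(\nabla^2\Phi+\alpha\mathbf I_p)\Big)\le3D+\alpha\,\bar\mu(\|v\|^2).
\end{equation}

\textbf{Step 3: passing to the optimal map.} Let $B$ be a closed ball and let $\hat\pi_B$ be $\hat\pi$ conditioned on $B$. We use the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vil}. They provide a convex function $\Phi$ whose gradient pushes $q^+$ to $\hat\pi_B$ and whose Alexandrov Hessian satisfies
\[
q^+(x)=\hat\pi_B(\nabla\Phi(x))\,\det\nabla^2\Phi(x)\qquad q^+\text{-almost everywhere}.
\]
Since $B$ is bounded, $\Phi$ can be taken Lipschitz on $\RR^p$. Its mollifications then satisfy the assumptions of Step 2. Their gradients are uniformly bounded, and their gradients and Hessians converge almost everywhere to $\nabla\Phi$ and $\nabla^2\Phi$. The logarithm in \eqref{eq:smooth} is at least $p\log\alpha$. By Fatou's lemma and dominated convergence, \eqref{eq:smooth} therefore holds for $\Phi$ itself.

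The Monge--Amp\`ere equation above can be rewritten as
\[
g-g\circ\nabla\Phi+\log\det\nabla^2\Phi=\log\frac{q^+}{\hat\pi}+\log\hat\pi(B).
\]
Since adding $\alpha\mathbf I_p$ increases the determinant, we obtain
\[
H^++\log\hat\pi(B)\le3D+3\eta\,\{q^+(g)+\hat\pi_B(g)\}+\alpha\,\bar\mu(\|v\|^2).
\]
We let $\alpha\to0$ and let $B$ increase to $\RR^p$.
\end{proof}

We can now prove Theorem~\ref{th:1}. By Lemma~\ref{lem:mom}, $q^+(g)+\hat\pi(g)\le2H^++4p$. The two propositions then give
\[
(4-6\eta)H^+\le3\,\KL(\bar\mu\|\Pi)+12\eta p\le\frac3{1-\eta}\big\{\KL(q\|\hat\pi)+\eta p\big\}+12\eta p .
\]
For $\eta\le1/60$, this implies $H^+\le\frac45\KL(q\|\hat\pi)+4\eta p$. \qed

\section{Proof of the upper bound on the query complexity}\label{sec:proof2}

We use the following consequence of \cite[Theorem 2]{LLZ}. Under our assumptions, for every $\xi>0$, a point $x_0$ with $\bE f(x_0)-\min f\le\xi$ can be computed from $x_{\rm in}$ with
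\[
O\Big((n+\sqrt{n\varkappa})\log\big(en(1+\varkappa\Delta/\xi)\big)\Big)
\]
queries. The first stage of the sampler thus costs $O((n+\sqrt{n\varkappa})\Lambda)$. Since $\|\nabla f\|^2\le2M(f-\min f)$, the vector $a=\nabla f(x_0)$ satisfies $\bE\|a\|^2\le\eta mp$.

\textbf{The error.} Condition on $x_0$. Let $q_j$ be the law of the position after $j$ runs, and let $H_j=\KL(q_j\|\hat\pi)$. From $\frac m2\|x-x_0\|^2\le g(x)\le\frac M2\|x-x_0\|^2$ we get $q_0\le\varkappa^{p/2}\hat\pi$, so $H_0\le\frac p2\log\varkappa$. Theorem~\ref{th:1} yields
\begin{equation}\label{eq:Hj}
H_j\le(4/5)^j\,\frac p2\log\varkappa+20\eta p .
\end{equation}
In particular, $H_J\le21\eta p$.

Next we pass from $\hat\pi$ to $\pi\propto e^{-a^\top x}\hat\pi$. Let $\bar x$ be the mean of $\hat\pi$. Being $m$-strongly log-concave, $\hat\pi$ satisfies the bound $\log\hat\pi(e^{-a^\top(x-\bar x)})\le\|a\|^2/(2m)$ and Talagrand's inequality $W_2^2(\cdot,\hat\pi)\le\frac2m\KL(\cdot\|\hat\pi)$. Hence
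\begin{align*}
\KL(q_J\|\pi)&=H_J+a^\top\big(q_J(x)-\bar x\big)+\log\hat\pi\big(e^{-a^\top(x-\bar x)}\big)\\
&\le H_J+\|a\|\sqrt{2H_J/m}+\frac{\|a\|^2}{2m}\le2H_J+\frac{\|a\|^2}m .
\end{align*}
Averaging over $x_0$ and using the convexity of relative entropy, we get $\KL(\nu\|\pi)\le43\eta p\le\delta p$. The Wasserstein bound follows from Talagrand's inequality for $\pi$.

\textbf{The cost.} By \eqref{eq:Hj} and Proposition~\ref{prop:1}, in every run $\KL(\bar\mu\|\Pi)\le K^2p$. By \eqref{eq:occ} and \eqref{eq:rate}, the expected number of rings in a run is
\[
\frac{\bar\mu(\lambda)}\gamma\le\frac{3RK\sqrt{3(n+p)}}{\gamma}=120\sqrt6\;K^4\eta^{-3/2}\sqrt{\varkappa(n+p)} .
\]
Each run makes $n$ further queries at its start. Since $J$ and $K^2$ are both $O(\Lambda)$, Theorem~\ref{th:2} follows. \qed

\section{Proof of the lower bound}\label{sec:proof3}

The notation of this section is independent of that of the last two. Set
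\[
d=\lfloor p/2\rfloor,\quad \theta=e^{-13}/4,\quad A=432/\theta^2,\quad
k=\Big\lfloor\sqrt{\frac{\varkappa}{3An}}\Big\rfloor,\quad \omega=Ak^2,\quad w=\frac{\theta\sqrt d}{k^{3/2}} .
\]
If the constant $C$ of Theorem~\ref{th:3} is large enough, then $k\ge32$, $d\ge4k$ and $w^2\ge576\log(128\varkappa)$.

Write $x=(y,z)\in\RR^d\times\RR^{p-d}$. An instance is specified by orthonormal vectors $u_1,\dots,u_{2k}\in\RR^{p-d}$ and indices $I_1,\dots,I_{2k-1}\in\{1,\dots,n\}$. With $z_j=u_j^\top z$, define the closed convex sets
\begin{align*}
\mathcal C&=\{(y,z):\|y\|\le\sqrt k\,z_1\},\\
\mathcal K_i&=\{z:\|z\|\le6\sqrt d,\ \ z_j-z_{j+1}\le w\text{ for all }j\text{ such that }I_j=i\},
\end{align*}
and the summands
\[
f_i(x)=\frac12\|x\|^2+\frac\omega2\dist(x,\mathcal C)^2+\frac{n\omega}2\dist(z,\mathcal K_i)^2 .
\]
Each $f_i$ is $1$-strongly convex and attains its minimum $0$ at the origin. Its gradient is Lipschitz with constant $1+\omega+n\omega\le\varkappa$. The target is $\pi\propto e^{-U}\sG$, where
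\[
U=\frac\omega2\Big\{\dist(x,\mathcal C)^2+\sum_i\dist(z,\mathcal K_i)^2\Big\}.
\]
We distinguish $\pi$ from the output of the algorithm through the $1$-Lipschitz statistic $\bar z=k^{-1/2}\sum_{j=k+1}^{2k}z_j$.

\begin{lemma}\label{lem:mass}
For every instance, $\pi(\bar z\le\theta\sqrt d)\le1/8$.
\end{lemma}

\begin{proof}
We first bound the normalizing constant from below. Consider the event on which $\|y\|\le2\sqrt d$, all of $z_1,\dots,z_{2k}$ lie in $[2\sqrt{d/k},\,2\sqrt{d/k}+w]$, and the part of $z$ orthogonal to the $u_j$ has norm at most $2\sqrt{p-d}$. As $w\le\sqrt{d/k}$, on this event $\|z\|^2\le18d+4(d+1)\le36d$ and $U=0$. Each of the two norm conditions has Gaussian probability at least $3/4$, and $w\ge\sqrt{2\pi}$. Hence $\sG(e^{-U})\ge\frac9{16}e^{-9d}\ge e^{-10d}$.

Now let $\bar z\le\theta\sqrt d$. Then $z_j\le\theta\sqrt{d/k}$ for some $j\le2k$. Comparing $z$ with its projection on $\mathcal K_i$, we see that
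\[
\sum_{j:I_j=i}(z_j-z_{j+1}-w)_+^2\le4\dist(z,\mathcal K_i)^2 .
\]
The sum of these bounds over $i$ is at most $8U/\omega$. By Cauchy--Schwarz,
\[
z_1\le\theta\sqrt{d/k}+2kw+4\sqrt{kU/\omega}=3\theta\sqrt{d/k}+4\sqrt{kU/\omega}.
\]
The function $\|y\|-\sqrt k\,z_1$ is $\sqrt{2k}$-Lipschitz and nonpositive on $\mathcal C$. Therefore
\[
\|y\|\le\sqrt k\,z_1+2\sqrt{kU/\omega}\le3\theta\sqrt d+6\sqrt{U/A}.
\]
So either $U\ge12d$ or $\|y\|\le4\theta\sqrt d$. By the Chernoff bound, the latter event has Gaussian probability at most $(4\theta\sqrt e)^d\le e^{-12d}$. It follows that $\pi(\bar z\le\theta\sqrt d)\le2e^{-12d}e^{10d}\le1/8$.
\end{proof}

We now draw the instance at random. The vectors $u_j$ form a uniformly distributed orthonormal family, and the $I_j$ are uniform, independent of each other and of the $u_j$. Let $N=\lfloor nk/16\rfloor$.

\begin{lemma}\label{lem:hide}
If an algorithm makes at most $N$ queries, its output satisfies $\bar z\le0$ with probability at least $7/16$.
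\end{lemma}

\begin{proof}
We run the algorithm against an auxiliary oracle that keeps a level $l$, initially equal to $1$. On a query $(i,x)$, the oracle tests whether $I_l=i$. If so, it increases $l$ by one and tests again. It stops when a test fails or when $l=2k$. It then answers as if $\mathcal K_i$ were replaced by the larger set $\mathcal K_i'$ in which only the constraints with $j<l$ are kept.

The answers depend only on $u_1,\dots,u_l$ and $I_1,\dots,I_{l-1}$. Given these variables, the seed of the algorithm and the outcomes of the tests, $(u_j)_{j>l}$ is a uniformly distributed orthonormal family in the orthogonal complement of $u_1,\dots,u_l$. This complement has dimension at least $d/2$.

\emph{The two oracles agree with high probability.} For a given query, let $z'$ be the projection of $z$ on $\mathcal K_i'$. It is determined by the variables just listed, and $\|z'\|\le6\sqrt d$. By concentration on the sphere, for each $j>l$, the conditional probability that $|u_j^\top z'|>w/2$ is at most $2e^{-w^2/576}$. Suppose that none of these events occurs. An omitted constraint has $j\ge l$ and $I_j=i$, and so $j>l$, because the last test failed. Hence $z'\in\mathcal K_i$. Then $z'$ is also the projection of $z$ on $\mathcal K_i$, and the two oracles return the same value and gradient. Since $kN\le\varkappa$, the two executions differ with probability at most $4kNe^{-w^2/576}\le1/32$.

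\emph{The level stays low.} Call a level \emph{fast} if it is left at one of its first $\lceil n/4\rceil$ tests. On arrival at level $l$, the index $I_l$ is uniform given the past, and the indices tested until the first success do not depend on it. So each level is fast with conditional probability at most $\lceil n/4\rceil/n\le1/2$. A level that is left without being fast accounts for at least $n/4$ failed tests, and each query produces at most one failed test. To pass level $k$ within $N$ queries, at least $3k/4$ of the first $k$ levels must therefore be fast. By the Azuma--Hoeffding inequality, this has probability at most $e^{-k/8}\le1/32$.

If the final level is at most $k$, the conditional law of $(u_j)_{j>k}$ is invariant under a global change of sign. The output of the auxiliary execution then satisfies $\bar z\le0$ with conditional probability at least $1/2$. The claim follows, as $1/2-1/32-1/32=7/16$.
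\end{proof}

To finish the proof of Theorem~\ref{th:3}, consider an algorithm that makes at most $N/16$ expected queries on every instance. By Markov's inequality, it makes more than $N$ queries with probability at most $1/16$. Applying Lemma~\ref{lem:hide} to the algorithm stopped after $N$ queries, we find an instance on which $\nu(\bar z\le0)\ge3/8$. By Lemma~\ref{lem:mass}, under any coupling of $\nu$ and $\pi$, the two points are at distance at least $\theta\sqrt d$ with probability at least $1/4$. Thus $W_2(\nu,\pi)\ge\theta\sqrt d/2$. Since $N/16$ is at least a universal multiple of $\sqrt{n\varkappa}$, the theorem follows. \qed

\end{document}
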